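\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Koszul Complexes and Vanishing]{Koszul Complexes and the Vanishing
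  Theorem\\ of Lozovanu and Smith}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Lozovanu--Smith vanishing theorem for powers of
  the ideal sheaf of a nonsingular subvariety cut out by nef divisors.  The
  proof uses no multiplier ideals: a quotient of the Koszul complex reduces the
  statement to Kawamata--Viehweg vanishing for line bundles.  The argument also
  extends to log canonical pairs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The usual route from the equations of a subvariety to a bound on its
Castelnuovo--Mumford regularity runs through a vanishing theorem for its ideal
sheaf.  Using asymptotic multiplier ideals, Lozovanu and Smith~\cite{LS}
obtained such a theorem for nonsingular subvarieties cut out by arbitrary nef
divisors.  This paper derives their result from the Kawamata--Viehweg theorem for
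line bundles and one elementary exact sequence.

Fix a nonsingular complex projective variety $X$ and a nonsingular subvariety $Y
\subset X$ of codimension $e$.  The statement in question is Theorem~1.1 in
\cite{LS}.

\begin{theorem}[Lozovanu--Smith]
  \label{thm:main}
  Suppose that the nef divisors $D_1, \dotsc, D_r$ define $Y$
  scheme-theoretically.  Let $m \geq 0$, and let $L$ be a line bundle on $X$ such
  that
  \[
  L \otimes \sO_X\bigl( -(m+1)D_{s_1} - D_{s_2} - \dotsb - D_{s_e} \bigr)
  \]
  is big and nef whenever $s_1, \dotsc, s_e \in \{1, \dotsc, r\}$ are distinct.
  Then $H^i \bigl( X, \sI_Y^{m+1} \otimes K_X \otimes L \bigr) = 0$ for every $i
  > 0$.
\end{theorem}

The case in which the classes of the $D_j$ are multiples of one globally
generated class goes back to Theorem~7 in \cite{BEL}.  Bertram~\cite{Ber} recast
that proof in terms of multiplier ideals, and de~Fernex and Ein~\cite{dFE} gave a
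short argument of the same kind, for $m = 0$ and an ample twist, which allows
singularities.  Further extensions appear in \cite{Niu} and \cite{Chou}.  The
proofs in \cite{Ber}, \cite{dFE}, \cite{Niu}, and \cite{LS} share one plan.  They
build a pair that is log canonical near $Y$, perturb its coefficients, compute
the resulting multiplier ideal near $Y$, apply Nadel vanishing, and then discard
the part of the cosupport that lies away from $Y$.  To carry this out for
arbitrary nef divisors, \cite{LS} also needs asymptotic multiplier ideals and a
form of Wilson's theorem deduced from Fujita vanishing.

None of these steps occurs below.  We use no $\QQ$-divisors and estimate no
singularities.  In fact, the nonsingularity of $Y$ enters only through the
standard formula for direct images under a blow-up.  Replacing that formula gives
the following extension, in a direction suggested in the introduction to
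\cite{LS}.

\begin{proposition}
  \label{pro:singular}
  Let $Y \subset X$ be a reduced subscheme of pure codimension $e$ such that the
  pair $(X, eY)$ is log canonical.  If $m = 0$, or if $Y$ is a local complete
  intersection, then Theorem~\ref{thm:main} holds for $Y$.
\end{proposition}

\noindent
For a nonsingular ambient variety, this is a multigraded form of Theorem~1.1 in
\cite{dFE} and Theorem~3.2 in \cite{Niu}.

The idea of the proof is as follows.  On a birational model where $\sI_Y$ becomes
invertible, the Koszul complex of the $r$ equations is exact.  Its terms of degree
less than $e$ can be handled on $X$, but the hypothesis on $L$ says nothing about
those of degree greater than $e$.  We therefore divide by a subcomplex built from
the products of $e$ distinct equations.  The quotient remains exact and is zero
from degree $e$ onward.  In lower degrees, the sheaves by which we divide become
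big and nef line bundles after twisting by $L$, so they cost nothing.

Several ingredients come from earlier work.  The passage to the blow-up is taken
from \cite{BEL}.  Koszul complexes on birational models are combined with
vanishing theorems in \cite{EL}, in Section~9.6.C of \cite{PAGII}, and in
\cite{EHL}.  The ideal $\mathfrak{b}_\varnothing$ below is analogous to the base
ideal used in \cite{dFE}.  The subcomplex was suggested by the classical
inclusion--exclusion formula for a hypersimplex in terms of simplices; exact
sequences of a similar polyhedral origin appear in \cite{JM} and \cite{AFH}.  The
step that appears to be new is Lemma~\ref{lem:exact}, together with its use here.

\section{Notation and conventions}

\begin{itemize}
\item All varieties are defined over $\CC$.  The canonical line bundle of a
  nonsingular variety $W$ is $K_W$, and $N(-D)$ abbreviates $N \otimes
  \sO_W(-D)$.
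\item Effective divisors $D_1, \dotsc, D_r$ \define{define $Y$
    scheme-theoretically} when $\sI_Y = \sum_{j} \sO_X(-D_j)$.  In this case $1
  \leq e \leq r$.  We put $\sI_Y^a := \sO_X$ for $a \leq 0$.
\item For $T \subseteq \{1, \dotsc, r\}$, set $D_T := \sum_{j \in T} D_j$.  The
  letter $S$ always denotes a subset of $\{1, \dotsc, r\}$ with exactly $e$
  elements.
\item A line bundle $L$ on $X$ is \define{$m$-admissible} if $L(-mD_s - D_S)$ is
  big and nef for all $S$ and all $s \in S$.  This is exactly the hypothesis of
  Theorem~\ref{thm:main}.
\item \define{Kawamata--Viehweg vanishing} is the statement that $H^i(W, K_W
  \otimes N) = 0$ for $i > 0$ when $N$ is a big and nef line bundle on a
  nonsingular projective variety $W$.  It implies \define{Grauert--Riemenschneider
    vanishing}: a birational morphism $\nu \colon W \to V$ of nonsingular
  projective varieties has $R^i \nu_* K_W = 0$ for $i > 0$.  One also has $\nu_*
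  K_W = K_V$ (see Section~4.3 in \cite{PAGI}).
\item By \define{Hironaka's theorem}, given finitely many nonzero ideal sheaves
  on $X$, there is a birational morphism $W \to X$ from a nonsingular projective
  variety on which each of them generates an invertible ideal sheaf.
\end{itemize}

\section{Proof of the vanishing theorem}
\label{sec:proof}

\noindent
Three lemmas precede the proof of Theorem~\ref{thm:main}.  The first is standard,
and transfers cohomology between $X$ and a birational model.

\begin{lemma}
  \label{lem:push}
  Let $\mu \colon W \to X$ be a birational morphism from a nonsingular projective
  variety such that $\sI_Y \cdot \sO_W = \sO_W(-E)$ for a divisor $E$.  For every
  line bundle $N$ on $X$ and all $q, i \geq 0$, we have
  \[
  H^i \bigl( W, K_W(-qE) \otimes \mu^* N \bigr) \cong H^i \bigl( X,
  \sI_Y^{q-e+1} \otimes K_X \otimes N \bigr) \, .
  \]
\end{lemma}

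\begin{proof}
  Let $\pi \colon X' \to X$ be the blow-up along $Y$, with exceptional divisor
  $E'$.  Then $\mu = \pi \circ \nu$ for a morphism $\nu$ with $\nu^* E' = E$.
  Since $K_{X'} = (\pi^* K_X) \bigl( (e-1)E' \bigr)$, Grauert--Riemenschneider
  vanishing gives $R\nu_* \bigl( K_W(-qE) \bigr) = (\pi^* K_X)(-aE')$, where $a
  := q-e+1$.  By the projection formula, it remains to see that $R\pi_*
  \sO_{X'}(-aE') = \sI_Y^a$ for $a \geq 1-e$.  For $a \geq 0$, this is the usual
  formula for a blow-up with nonsingular centre (see Lemma~4.3.16 in
  \cite{PAGI}).  The remaining cases reduce to $a = 0$.  Indeed, for $1 \leq t
  \leq e-1$, the quotient $\sO_{X'}(tE') / \sO_{X'}\bigl( (t-1)E' \bigr)$
  restricts to $\sO(-t)$ on the fibres of the $\PP^{e-1}$-bundle $E' \to Y$, so
  all of its direct images vanish.
\end{proof}

The second lemma makes an induction on $m$ possible.

\begin{lemma}
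  \label{lem:convex}
  Let $L$ be $m$-admissible and let $T \subseteq \{1, \dotsc, r\}$ have $k \leq
  e$ elements.  Then $L(-D_T)$ is big and nef.  If $k \leq m$, it is also
  $(m-k)$-admissible.
\end{lemma}

\begin{proof}
  For any $S \supseteq T$ and $s \in S$, the bundle $L(-D_T)$ is the twist of
  $L(-mD_s - D_S)$ by the nef divisor $mD_s + D_{S \setminus T}$.  This proves the
  first claim.  For the second, it is enough to show that each $L(-D_j)$ is
  $(m-1)$-admissible when $m \geq 1$.  Given $S$ and $s \in S$, we have
  \[
  D_j + (m-1)D_s + D_S =
  \begin{cases}
    \frac{1}{m} (mD_j + D_S) + \frac{m-1}{m} (mD_s + D_S) & \text{if $j \in
      S$,} \\[4pt]
    \frac{1}{m+1} (mD_j + D_{S'}) + \frac{m}{m+1} (mD_s + D_S) & \text{if $j
      \notin S$,}
  \end{cases}
  \]
  where $S' := (S \setminus \{s\}) \cup \{j\}$.  A convex combination of big and
  nef classes is big and nef, so the claim follows.
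\end{proof}

We now construct the exact sequence.  Fix $m \geq 0$.  For each $T \subseteq \{1,
\dotsc, r\}$ with $|T| < e$, consider the nonzero ideal sheaves
\[
\mathfrak{a}_T := \sI_Y^{m+e-|T|} \cdot \sO_X(-D_T) \qquad \text{and} \qquad
\mathfrak{b}_T := \sum_{S \supseteq T} \; \sum_{s \in S} \sO_X(-mD_s - D_S) \, .
\]
Because each $\sO_X(-D_j)$ lies in $\sI_Y$, we have $\mathfrak{b}_T \subseteq
\mathfrak{a}_T$.  Likewise, for $j \in T$, we have $\mathfrak{a}_T \subseteq
\mathfrak{a}_{T \setminus \{j\}}$ and $\mathfrak{b}_T \subseteq \mathfrak{b}_{T
  \setminus \{j\}}$.  Use Hironaka's theorem to choose $\mu \colon W \to X$ on
which $\sI_Y$ and all of the $\mathfrak{b}_T$ become invertible.  Write $\sI_Y
\cdot \sO_W = \sO_W(-E)$, and set
\[
\sA_T := \mathfrak{a}_T \cdot \sO_W \, , \qquad \sB_T := \mathfrak{b}_T \cdot
\sO_W \, , \qquad \sQ_T := \sA_T / \sB_T \, .
\]
For $|T| \geq e$, set $\sQ_T := 0$.  The inclusions above induce commuting maps
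$\sQ_T \to \sQ_{T \setminus \{j\}}$.  Giving such a map the Koszul sign
$(-1)^{\ell-1}$ when $j$ is the $\ell$-th smallest element of $T$, we obtain a
complex
\begin{equation}
  \label{eq:complex}
  0 \longrightarrow \bigoplus_{|T| = e-1} \sQ_T \longrightarrow \dotsb
  \longrightarrow \bigoplus_{|T| = 1} \sQ_T \longrightarrow \sQ_\varnothing
  \longrightarrow 0 \, .
\end{equation}

\begin{lemma}
  \label{lem:exact}
  The complex \eqref{eq:complex} is exact.
\end{lemma}

\begin{proof}
  We work with stalks at a point $w \in W$.  Let $f_j \in \sO_{W,w}$ be an
  equation for $\mu^* D_j$, and put $f_T := \prod_{j \in T} f_j$.  The ideal
  $(f_1, \dotsc, f_r)$ is principal, so by Nakayama's lemma some $f_p$ divides
  every $f_j$.  We claim that $\sQ_{T \cup \{p\}} \to \sQ_T$ is an isomorphism
  whenever $p \notin T$.

  Both sides are zero if $|T| \geq e$, so assume that $|T| < e$.  Then
  \[
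  \sA_T = \bigl( f_p^{\,m+e-|T|} f_T \bigr) \qquad \text{and} \qquad \sB_T =
  \bigl( f_p^{\,m} f_S \; : \; S \supseteq T \cup \{p\} \bigr) \, .
  \]
  To see the second equality, take a generator $f_s^{\,m} f_S$ of $\sB_T$.
  Replace $f_s^{\,m}$ by $f_p^{\,m}$ and, if $p \notin S$, exchange an element of
  $S \setminus T$ for $p$.  The result is one of the listed generators, and it
  divides $f_s^{\,m} f_S$.  When $|T| \leq e-2$, these formulas show that $\sA_{T
    \cup \{p\}} = \sA_T$ and $\sB_{T \cup \{p\}} = \sB_T$.  When $|T| = e-1$, they
  show that $\sB_T = (f_p^{\,m+1} f_T) = \sA_T$, so $\sQ_T = 0 = \sQ_{T \cup
    \{p\}}$.  This proves the claim.

  The summands with $p \notin T$ form a subcomplex, and the claim matches the
  remaining summands isomorphically with these.  Hence the stalk of
  \eqref{eq:complex} is the mapping cone of an isomorphism of complexes, and is
  therefore exact.
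\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use induction on $m$, and assume the theorem for every line bundle and every
  smaller value of $m$; for $m = 0$, nothing is assumed.  Let $L$ be
  $m$-admissible.  Call a coherent sheaf $\sF$ on $W$ \define{good} if $H^i(W,
  \sF \otimes K_W \otimes \mu^* L) = 0$ for all $i > 0$.  By the long exact
  sequence in cohomology, an extension of good sheaves is good, and so is the
  quotient of a good sheaf by a good subsheaf.  For $k := |T| < e$, we have $\sA_T
  = \sO_W \bigl( -(m+e-k)E - \mu^* D_T \bigr)$, so Lemma~\ref{lem:push} gives
  \begin{equation}
    \label{eq:descend}
    H^i \bigl( W, \sA_T \otimes K_W \otimes \mu^* L \bigr) \cong H^i \bigl( X,
    \sI_Y^{m-k+1} \otimes K_X \otimes L(-D_T) \bigr) \, .
  \end{equation}
  In particular, the theorem asserts that $\sA_\varnothing$ is good.

  First, every $\sB_T$ is good.  By construction, the line bundle $\sB_T \otimes
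  \mu^* L$ is a quotient of a direct sum of big and nef line bundles of the form
  $\mu^* \bigl( L(-mD_s - D_S) \bigr)$.  It is nef because, on any irreducible
  curve, one of these summands maps nontrivially to it.  It is big because it
  contains each of them as a subsheaf.  Thus Kawamata--Viehweg vanishing applies
  on $W$.

  Second, $\sA_T$ is good for $T \neq \varnothing$.  If $1 \leq k \leq m$, then
  $L(-D_T)$ is $(m-k)$-admissible by Lemma~\ref{lem:convex}, and the groups
  \eqref{eq:descend} vanish for $i > 0$ by induction.  If $k > m$, then
  $\sI_Y^{m-k+1} = \sO_X$ and $L(-D_T)$ is big and nef by the same lemma, so
  Kawamata--Viehweg vanishing applies on $X$.

  Consequently, $\sQ_T$ is good for all $T \neq \varnothing$.  Moving from left to
  right along the exact sequence \eqref{eq:complex}, we find that the image of
  each differential is good, so $\sQ_\varnothing$ is good.  Finally,
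  $\sA_\varnothing$ is an extension of $\sQ_\varnothing$ by $\sB_\varnothing$, so
  it is good as well.
\end{proof}

The mechanism is easiest to see in codimension two.

\begin{example}
  Let $e = 2$ and $m = 0$, so that $\sA_\varnothing = \sO_W(-2E)$.  At a point of
  $W$ where the local equations satisfy $f_1 \mid f_2 \mid \dotsb \mid f_r$, we
  have $\sQ_\varnothing = \sQ_{\{1\}} = (f_1^2)/(f_1 f_2)$ and $\sQ_{\{j\}} = 0$
  for $j > 1$.  The distinguished index varies from point to point, and
  Lemma~\ref{lem:exact} says that globally $\sQ_\varnothing \cong \bigoplus_j
  \sQ_{\{j\}}$.  Each $\sQ_{\{j\}}$ is a quotient of $\sO_W(-E - \mu^* D_j)$.
  Here only one copy of $E$ remains, and it is absorbed by the canonical bundle of
  the blow-up. \hfill $\Diamond$
\end{example}

\begin{remark}
  The perturbation that we avoid is delicate when line bundles are only big and
  nef.  The last paragraph in the proof of Theorem~3.4 in \cite{LS} uses an
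  inclusion of multiplier ideals $\sJ \bigl( \frac{1}{k} |B^{\otimes k}(-F)|
  \bigr) \subseteq \sJ \bigl( \frac{1}{k} |B^{\otimes k}| \bigr)$, with $B$ big
  and $F$ effective.  This step seems to need further justification, because such
  an inclusion can fail.  On the blow-up of $\PP^2$ at a point, let $F$ be the
  exceptional curve, let $H$ be the pullback of a line, and take $B = \sO(H+F)$.
  For every $k \geq 1$, the first ideal is trivial and the second is $\sO(-F)$.
  The proof above is independent of this step.
\end{remark}

Theorem~3.4 in \cite{LS} is a refinement of their main theorem, in which
positivity is required only for a collection of subsets $S$ that suffices to
generate $\sI_Y$ at each point of $Y$.  We do not prove that refinement, since the
exchange in Lemma~\ref{lem:exact} may leave such a collection.

\begin{question}
  Can the complex \eqref{eq:complex} be modified so that it involves only the
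  subsets in such a collection?
\end{question}

\section{Vanishing for singular subschemes}

\noindent
This last section, which is not needed for Theorem~\ref{thm:main}, establishes
Proposition~\ref{pro:singular}.  Let $\mu \colon W \to X$ be a log resolution of
$\sI_Y$, with $\sI_Y \cdot \sO_W = \sO_W(-E)$ and relative canonical divisor
$K_{W/X}$.  The pair $(X, eY)$ is \define{log canonical} if every coefficient of
$K_{W/X} - eE$ is at least $-1$.  For $q \geq 0$, the direct image of
$\sO_W(K_{W/X} - qE)$ is the multiplier ideal $\sJ(\sI_Y^q) \subseteq \sO_X$, and
the higher direct images are zero by the local vanishing theorem (see Section~9.4
in \cite{PAGII}).

\begin{proof}[Proof of Proposition~\ref{pro:singular}]
  In Section~\ref{sec:proof}, we may choose $\mu$ to be a log resolution of
  $\sI_Y$ as well.  The nonsingularity of $Y$ was used only in
  Lemma~\ref{lem:push}, and that lemma was applied only with $q \leq m+e$.  By
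  local vanishing, it therefore suffices to prove that $\sJ(\sI_Y^q) =
  \sI_Y^{q-e+1}$ for $0 \leq q \leq m+e$.  This equality is known (cf.\
  \cite{dFE} and the proof of Theorem~3.2 in \cite{Niu}); we recall the argument.

  Since $K_{W/X}$ is effective and the nonzero coefficients of $E$ are at least
  $1$, log canonicity implies that $K_{W/X} - (e-1)E$ is effective.  Hence
  $\sI_Y^{q-e+1} \subseteq \sJ(\sI_Y^q)$, which settles the case $q < e$.  Now let
  $a := q-e+1 \geq 1$.  The direct image computation in Lemma~\ref{lem:push} is
  local on $X$, so the subsheaf $\sJ(\sI_Y^q) / \sI_Y^a$ of $\sO_X / \sI_Y^a$
  vanishes away from the singular locus of $Y$.  In particular, it vanishes at the
  generic points of $Y$.  These are the only associated points of $\sO_X /
  \sI_Y^a$: either $a = 1$ and $Y$ is reduced, or $Y$ is a reduced local complete
  intersection and $\sO_X / \sI_Y^a$ has a filtration whose quotients are locally
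  free $\sO_Y$-modules.  Therefore the subsheaf is zero.
\end{proof}

\end{document}
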